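# Removing the Cubic Dresselhaus Limit on the Spin Helix Lifetime in Ballistic Wires

Claude

*Autonomous unpublished manuscript*

## Abstract

In diffusive wires, cubic Dresselhaus coupling gives the spin helix a relaxation rate that lateral confinement does not remove. We analyze the spin kinetic equation in a wire with specular walls for every growth direction, wire direction, and ratio of the width $W$ to the mean free path $l$. At weak coupling the rates follow from a $3\times3$ Hamiltonian with explicit crossover functions. At arbitrary coupling we show that the helix rate vanishes as $W\to0$ for exactly three inequivalent orientations: wires along [001], or at $60^\circ$ to it, in a (110) well, and wires along $[11\bar2]$ in a (111) well. No tuning of the Rashba coupling is needed. The [001] wire is optimal. Its asymptotic rate is $W^2/4l^2$ times that of the persistent spin helix in a (001) plane.

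## I. Introduction

D'yakonov-Perel' spin relaxation [1] can be slowed in two ways. One is to balance the Rashba and linear Dresselhaus spin-orbit coupling (SOC), which produces a persistent spin helix [2]. The other is to confine the electrons to a wire narrower than the precession length [3–6]. Both are limited by the third angular harmonic of the cubic Dresselhaus field.

Wenk and Kettemann [7] calculated this limit for (001) and (110) wires. In the (001) plane they found that the rate surviving in a narrow diffusive wire does not depend on the wire direction. They approached the ballistic regime by replacing angular integrals with sums over channels. For many channels, that prescription returns the diffusive result at any $W/l$.

Kammermeier, Wenk and Schliemann [8] later determined the growth directions that support a helix in two dimensions. Iizasa *et al.* [9] optimized its lifetime over these directions and obtained a gain of 30% near [225]. Experiments on diffusive wires found the lifetime still limited by the cubic term [10,11]. Altmann *et al.* [10] suggested, without a calculation, that specular walls might reduce this term in quasi-ballistic wires. Ballistic channels have been studied with linear SOC [12,13], and with cubic SOC by Monte Carlo simulation of spin resonance [14].

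We determine how much of the cubic relaxation the walls can remove. Section II gives the full diffusive-ballistic crossover at weak coupling. Section III treats narrow wires at any coupling strength. Section IV finds all orientations in which the cubic limit disappears, and Sec. V considers rough walls and few channels.

We set $\hbar=1$ and start from

$$
H=\frac{k^2}{2m_e}+V_{\rm imp}+\alpha\,\boldsymbol\sigma\cdot(\mathbf k\times\mathbf n)+\gamma_D\,\boldsymbol\sigma\cdot\boldsymbol\kappa(\mathbf k). \tag{1}
$$

In cubic axes the Dresselhaus field is $\boldsymbol\kappa=\mathbf k\times\nabla\Phi$ with $\Phi=k_1k_2k_3$. The right-handed frame $(\mathbf e,\mathbf f,\mathbf n)$ points along the wire ($x$), across it ($|y|<W/2$), and along the growth direction. Let $v$ be the Fermi velocity and $\varphi$ the angle of $\mathbf k$ from $\mathbf e$. In the lowest subband of the well the precession vector is

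$$
\boldsymbol\Omega=v\,(\mathbf a\cos\varphi+\mathbf b\sin\varphi+\mathbf c\cos3\varphi+\mathbf d\sin3\varphi). \tag{2}
$$

With $\mathbf w=\mathbf e+i\mathbf f$, $\beta=\gamma_D(\langle k_n^2\rangle-k_F^2/4)$ and $q_3=m_e\gamma_Dk_F^2/2\neq0$, Appendix A gives

$$
\begin{aligned}
\mathbf a&=-2m_e[\alpha\mathbf f+4\beta\boldsymbol\kappa(\mathbf e)-\beta\,{\rm Re}\,\boldsymbol\kappa(\mathbf w)],\\
\mathbf b&=2m_e[\alpha\mathbf e-4\beta\boldsymbol\kappa(\mathbf f)-\beta\,{\rm Im}\,\boldsymbol\kappa(\mathbf w)],\\
\mathbf c+i\mathbf d&=q_3\,\boldsymbol\kappa(\mathbf w).
\end{aligned}\tag{3}
$$

For $k_FW\gg1$ and $k_Fl\gg1$, a spin distribution $\mathbf s(y,\varphi)e^{iQx}$ obeys $\partial_t\mathbf s=-L\mathbf s$, where

$$
L=v\sin\varphi\,\partial_y+\mathcal C+i(Qv\cos\varphi+\boldsymbol\Omega\cdot\mathbf S). \tag{4}
$$

The spin-1 matrices act as $(\mathbf u\cdot\mathbf S)\xi=i\,\mathbf u\times\xi$. Specular, spin-conserving walls require $\mathbf s(\varphi)=\mathbf s(-\varphi)$ at $y=\pm W/2$.

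The collision operator $\mathcal C$ annihilates isotropic distributions. It multiplies $e^{\pm im\varphi}$, $m\ge1$, by $1/\tau_m$, with $0<\tau_-\le\tau_m\le\tau_+<\infty$. White-noise disorder, the model of Ref. [7], has $\tau_m=\tau$. We write $l=v\tau_1$, $D=v^2\tau_1/2$ and $\mathbf F=\mathbf a\times\mathbf b$. Scalar products are averages over $y$ and $\varphi$. The relaxation rate $\Gamma$ is the smallest real part in the spectrum of $L$.

### A. Example

A narrow diffusive (001) wire has two long-lived textures: a homogeneous polarization along $\mathbf a$, and a helix with $Q=\pm|\mathbf a|$. To leading order, the rates of Ref. [7] read

$$
\Gamma_{\rm hom}=D\Big(q_3^2+\frac{W^2F^2}{12}\Big),\qquad
\Gamma_{\rm hel}=D\Big(\frac32q_3^2+\frac{W^2F^2}{24}\Big), \tag{5}
$$

with $F=4m_e^2|\alpha^2-\beta^2|$. The terms in $q_3^2$ are the limit that we want to remove.

## II. Diffusive-Ballistic Crossover for Arbitrary Orientation

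### A. Effective Hamiltonian

Define

$$
\epsilon=(W+l)\max(|Q|,|\mathbf a|,|\mathbf b|,|\mathbf c|,|\mathbf d|),\qquad \eta=|\mathbf c|+|\mathbf d|+WF .
$$

Fix $W/l$ and the ratios $\tau_m/\tau_1$ at any values. For $\epsilon\to0$ the three slowest eigenvalues of $L$ are

$$
z_i=D\big[h_i+O\big(\epsilon\,(h_i+\eta^2)\big)\big], \tag{6}
$$

where $h_i$ are the eigenvalues of

$$
\boxed{H_c=(Q+\mathbf a\cdot\mathbf S)^2+\frac{\tau_3}{\tau_1}\Big[(\mathbf c\cdot\mathbf S)^2+G_3(\mathbf d\cdot\mathbf S)^2\Big]+G_1\frac{W^2}{12}(\mathbf F\cdot\mathbf S)^2 .}\tag{7}
$$

The crossover functions are

$$
G_3=\sum_{j\ \rm odd}\frac{8}{\pi^2j^2}\,\frac1{\tau_3(g_3+\omega_j^2\tau_2)},\qquad
G_1=\sum_{j\ \rm odd}\frac{96}{\pi^4j^4}\,\frac1{\tau_1g_1}. \tag{8}
$$

Here $j\geq1$, $\omega_j=j\pi v/2W$, and for each $j$ the positive numbers $g_m$ are given by the continued fraction $g_m=1/\tau_m+\omega_j^2/g_{m+1}$.

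To derive Eq. (7), we remove the $\mathbf b$ term with the gauge transformation $e^{-iy\,\mathbf b\cdot\mathbf S}$, as in Refs. [6,7,15]. This preserves the boundary condition. It rotates each of $\mathbf u=\mathbf a,\mathbf c,\mathbf d$ into $\mathbf u+y\,\mathbf u\times\mathbf b+\dots$

The operator becomes $L_0+V$, with $L_0=v\sin\varphi\,\partial_y+\mathcal C$ and $V$ anti-Hermitian. On a constant vector $\xi$, the leading part of $V$ is

$$
X\xi=iv\big[\cos\varphi\,(Q+\mathbf a\cdot\mathbf S)+\cos3\varphi\;\mathbf c\cdot\mathbf S+y\cos\varphi\;\mathbf F\cdot\mathbf S+\sin3\varphi\;\mathbf d\cdot\mathbf S\big]\xi. \tag{9}
$$

Its angular average vanishes, so the rates arise at second order: $DH_c=X^\dagger L_0^{-1}X$. Appendix C proves that the error is the one stated in Eq. (6).

To invert $L_0$, put $y'=y+W/2$ and split a function $u(\varphi)$ into even and odd parts $u_e$, $u_o$. The distributions

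$$
\sqrt2\,\big[u_e(\varphi)\cos(j\pi y'/W)+i\,u_o(\varphi)\sin(j\pi y'/W)\big],\qquad j\ge1, \tag{10}
$$

satisfy the boundary condition. Together with the $y$-independent even functions ($j=0$), they form a complete orthogonal decomposition. In sector $j$, the operator $v\sin\varphi\,\partial_y$ acts on $u$ as multiplication by $2i\omega_j\sin\varphi$.

The first two terms of Eq. (9) lie in sector $j=0$, where $L_0=\mathcal C$. They give the first two terms of Eq. (7). The last two lie in the odd sectors, with squared Fourier amplitudes $8W^2/\pi^4j^4$ and $8/\pi^2j^2$, respectively. They do not mix, because they have opposite parity under $\varphi\to\pi-\varphi$.

With $\psi=\pi/2-\varphi$ we have $L_0=\mathcal C+2i\omega_j\cos\psi$, which is tridiagonal in the harmonics of $\psi$. For the source $\cos\varphi=\sin\psi$, the diagonal element of the inverse is $1/g_1$.

For the source $\cos3\psi=-\sin3\varphi$, write $u=\sum_m u_m\cos m\psi$. The $m=0$ equation forces $u_1=0$, and the $m=1$ equation only fixes $u_0$. The remaining equations give

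$$
u_2=-i\omega_j\tau_2u_3,\qquad u_4=-i\omega_ju_3/g_4,\qquad u_3/\tau_3+i\omega_j(u_2+u_4)=1 .
$$

Hence $u_3=1/(g_3+\omega_j^2\tau_2)$. Summing over $j$ yields Eqs. (7) and (8).

### B. Special case: white-noise disorder

For $\tau_m=\tau$ the recursion is a quadratic equation, and

$$
G_3=\sum_{j\ \rm odd}\frac{8\,r_j^2}{\pi^2j^2},\qquad G_1=\sum_{j\ \rm odd}\frac{96\,r_j}{\pi^4j^4},\qquad r_j=\frac{2}{1+\sqrt{1+(j\pi l/W)^2}}. \tag{11}
$$

Both functions increase from 0 to 1 with $W/l$. For example, $G_3\approx0.18$ at $W=l$ and $G_3\approx0.030$ at $W=l/3$. For $W\ll l$,

$$
G_3\simeq\frac{W^2}{3l^2},\qquad G_1\simeq\frac{186\,\zeta(5)}{\pi^5}\frac Wl\approx0.63\,\frac Wl. \tag{12}
$$

The factor $G_1$ is the flux cancellation known from orbital dephasing [16] and applied to linear SOC in Ref. [12]. Equation (12) reproduces the coefficient $6/0.63\approx9.5$ of Ref. [16] for specular walls. The new feature of Eq. (7) is the unequal treatment of $\mathbf c$ and $\mathbf d$. Wall reflections reverse $\sin3\varphi$ but leave $\cos3\varphi$ unchanged.

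### C. Spin relaxation

Let $|\mathbf a|\gg\eta$, and let $\parallel$ and $\perp$ refer to the direction of $\mathbf a$. Projecting $H_c$ on the eigenvectors of $\mathbf a\cdot\mathbf S$ at $Q=0$ and $Q=\pm|\mathbf a|$ gives

$$
\begin{aligned}
\Gamma_{\rm hom}/D&=\frac{\tau_3}{\tau_1}\big(c_\perp^2+G_3d_\perp^2\big)+G_1\frac{W^2F^2}{12},\\
\Gamma_{\rm hel}/D&=\frac{\tau_3}{2\tau_1}\big[c^2+c_\parallel^2+G_3(d^2+d_\parallel^2)\big]+G_1\frac{W^2F^2}{24}.
\end{aligned}\tag{13}
$$

The corrections are $O(\epsilon\eta^2+\eta^4/a^2)$.

### D. Special case: the (001) system

For a wire at angle $\theta$ to [100], we have $\boldsymbol\kappa(\mathbf w)=-e^{-2i\theta}\mathbf w$ and

$$
\mathbf a=-2m_e[\beta\cos2\theta\,\mathbf e+(\alpha-\beta\sin2\theta)\,\mathbf f].
$$

Thus $\mathbf c$ and $\mathbf d$ are orthogonal in-plane vectors of length $|q_3|$. The angle $\chi$ between $\mathbf a$ and $\mathbf c$ satisfies

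$$
\sin^2\chi=\frac{\cos^22\theta\,(\alpha-2\beta\sin2\theta)^2}{\alpha^2+\beta^2-2\alpha\beta\sin2\theta}. \tag{14}
$$

With $\Gamma_3=Dq_3^2\tau_3/\tau_1$, the cubic parts of Eq. (13) are

$$
\begin{aligned}
\Gamma^{(3)}_{\rm hom}&=\Gamma_3\,[G_3+(1-G_3)\sin^2\chi],\\
\Gamma^{(3)}_{\rm hel}&=\tfrac12\Gamma_3\,[2+G_3-(1-G_3)\sin^2\chi].
\end{aligned}\tag{15}
$$

For $G_1=G_3=1$ and equal scattering times we recover Eq. (5). At any finite $W/l$, the cubic rate depends on the wire direction already at leading order.

For the homogeneous polarization it vanishes in the ballistic limit along $[110]$, along $[\bar110]$, and where $\alpha=2\beta\sin2\theta$. For the helix it falls by at most a factor of 3, and by at most $3/2$ in the [110] geometry of Ref. [10]. The suggestion made there is therefore correct, but the gain for a (001) helix is bounded.

## III. Spin Relaxation in Narrow Wires at Arbitrary Coupling

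We now fix $Q$, the times $\tau_m$ and the four vectors in Eq. (2), with no restriction on $|\boldsymbol\Omega|\tau_m$, and let $W\to0$. Define

$$
\mathcal N=\{\xi\in\mathbb C^3:\ (Q+\mathbf a\cdot\mathbf S)\xi=0,\ \ \mathbf c\times\xi=0\}. \tag{16}
$$

If $\mathcal N=\{0\}$, then $\Gamma$ stays bounded away from zero. Otherwise

$$
\boxed{\Gamma=\frac{W^2}{6\tau_2}\min_{\xi\in\mathcal N,\ |\xi|=1}|\mathbf d\times\xi|^2+o(W^2).}\tag{17}
$$

To show this, we use $\sin3\varphi=(1+2\cos2\varphi)\sin\varphi$ and write

$$
\begin{aligned}
L&=v\sin\varphi\,(\partial_y+i\mathbf B\cdot\mathbf S)+M,\qquad \mathbf B=\mathbf b+(1+2\cos2\varphi)\,\mathbf d,\\
M&=\mathcal C+iv\,[\cos\varphi\,(Q+\mathbf a\cdot\mathbf S)+\cos3\varphi\;\mathbf c\cdot\mathbf S].
\end{aligned}\tag{18}
$$

Since $\mathbf B$ is even in $\varphi$, the *angle-dependent* gauge transformation $U=e^{-iy\,\mathbf B(\varphi)\cdot\mathbf S}$ preserves the boundary condition. It removes the entire odd part of the field. With $L_1=v\sin\varphi\,\partial_y+M$,

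$$
U^\dagger LU=v\sin\varphi\,\partial_y+U^\dagger MU=L_1+iy[\mathbf B\cdot\mathbf S,M]+O(W^2). \tag{19}
$$

Appendix B shows that $L_1$ has kernel $\mathcal N$. On the orthogonal complement, its resolvent is bounded in a half-plane ${\rm Re}\,z\le z_0$ with $z_0>0$, uniformly as $W\to0$. The perturbation in Eq. (19) has norm $O(W)$. This proves the claim for $\mathcal N=\{0\}$.

If $\mathcal N\ne\{0\}$, the slow eigenvalues are those of the Schur complement on $\mathcal N$, which has two terms.

The direct term is $\langle U\xi',MU\xi\rangle$. Under $\varphi\to\pi-\varphi$, the matrix $U$ is even and $M-\mathcal C$ is odd. Only $\mathcal C$ therefore contributes. The anisotropic part of $U\xi$ is $-2iy\cos2\varphi\,(\mathbf d\cdot\mathbf S)\xi+O(W^2)$. Using $\langle y^2\rangle=W^2/12$, we obtain

$$
\langle U\xi',MU\xi\rangle=\frac{W^2}{6\tau_2}\,\xi'^\dagger(\mathbf d\cdot\mathbf S)^2\xi+O(W^3). \tag{20}
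$$

The other term is of second order in the perturbation and is $O(W^2)$. Hence $z=O(W^2)$, and we may set $z=0$ in its resolvent. Its leading part involves $y[\mathbf B\cdot\mathbf S,M]\xi$, which lies entirely in the odd sectors of Eq. (10). It equals $W^2$ times a sum, with fixed summable weights, of matrix elements of $(M+2i\omega_j\sin\varphi)^{-1}$ between fixed functions.

These matrix elements are uniformly bounded and tend to zero as $W\to0$ (Appendix B). The second term is thus $o(W^2)$, which proves Eq. (17). The result agrees with Eqs. (7) and (12) where both apply.

The rate (17) *increases* with the collision rate, as in Elliott-Yafet relaxation. Between collisions, the rotation accumulated across the wire is undone on the way back. A collision changes $\mathbf B$ and leaves a mismatch angle of order $W|\mathbf d|$.

If $\mathbf c\neq0$, a vector in $\mathcal N$ must be proportional to $\mathbf c$, and then $Q\mathbf c+i\,\mathbf a\times\mathbf c=0$. So $\mathcal N$ is nontrivial in exactly two cases:

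- **Helix:** $\mathbf c=0$ and $Q=\pm|\mathbf a|\neq0$. The leading rate is $W^2(d^2+d_\parallel^2)/12\tau_2$.
- **Homogeneous polarization:** $Q=0$ and $\mathbf a\times\mathbf c=0$.

## IV. Optimal Growth and Wire Directions

### A. Spin helix

We need all frames with $\mathbf c=0$. For any vector $\mathbf u$, one has $\mathbf w\times\mathbf u=i[(\mathbf n\cdot\mathbf u)\mathbf w-(\mathbf w\cdot\mathbf u)\mathbf n]$. Together with $\mathbf w\cdot\nabla\Phi(\mathbf w)=3\Phi(\mathbf w)$, this gives

$$
\boldsymbol\kappa(\mathbf w)=i\lambda\,\mathbf w-3i\,\Phi(\mathbf w)\,\mathbf n,\qquad \lambda=\mathbf n\cdot\nabla\Phi(\mathbf w). \tag{21}
$$

The real part vanishes if and only if $\lambda=0$ and $w_1w_2w_3$ is real.

Put $u_i=n_i^2$, $I_2=u_1u_2+u_2u_3+u_3u_1$ and $I_3=u_1u_2u_3$. Appendix A shows that

$$
|\boldsymbol\kappa(\mathbf w)|^2=2+I_2+9I_3,\qquad|\lambda|^2=1-4I_2+9I_3. \tag{22}
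$$

The second expression is the polynomial in Schur's inequality. Ordering $u_1\ge u_2\ge u_3$ and using $u_1+u_2+u_3=1$,

$$
|\lambda|^2=(u_1-u_2)^2(u_1+u_2-u_3)+u_3(u_1-u_3)(u_2-u_3). \tag{23}
$$

This vanishes only if $u_1=u_2$ and either $u_3=0$ or $u_3=u_2$. The well must therefore be (110) or (111). For these two planes the third harmonic is known to point along $\mathbf n$ [9].

Rotating the wire by $\theta$ multiplies the nonzero number $w_1w_2w_3$ by $e^{-3i\theta}$. It is real for $\mathbf e\parallel[001]$ in (110) and for $\mathbf e\parallel[11\bar2]$ in (111). The other solutions follow in steps of $60^\circ$. In all cases $\mathbf d\parallel\mathbf n$, and Eqs. (3), (17) and (22) give the complete list up to crystal symmetry:

| Well | Wire | $-\mathbf a/2m_e$ | $d^2/q_3^2$ | $\lim_{W\to0}\Gamma_{\rm hel}\tau_2/q_3^2W^2$ |
|---|---|---|---|---|
| (110) | [001] | $\alpha\mathbf f$ | $9/4$ | $3/16$ |
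| (110) | $\pm60^\circ$ from [001] | $\alpha\mathbf f\pm\frac{\sqrt3}{4}\beta\,\mathbf n$ | $9/4$ | $\frac3{16}\big(1+\frac{3\beta^2}{16\alpha^2+3\beta^2}\big)$ |
| (111) | $[11\bar2]$ | $(\alpha+\frac{2}{\sqrt3}\beta)\,\mathbf f$ | $8/3$ | $2/9$ |

Among all growth directions, wire directions and Rashba strengths, the asymptotically smallest helix rate is therefore

$$
\boxed{\Gamma_{\rm hel}\simeq\frac{3\,q_3^2W^2}{16\,\tau_2}.}\tag{24}
$$

It is reached in [001] wires on (110) for every $\alpha\ne0$. A gate can thus change the wave number $2m_e|\alpha|$ of the helix without changing its leading relaxation rate. In this wire the Dresselhaus field has no part even in $\varphi$, consistent with the absence of Dresselhaus splitting in [001] wires found in Ref. [17].

For comparison, in the diffusive limit Eqs. (13) and (22) imply $\Gamma_{\rm hel}\ge\Gamma_3$ for *every* orientation. The persistent helix in a (001) plane has the rate $3\Gamma_3/2$, and the optimum of Ref. [9] is about $1.15\,\Gamma_3$. The ratio of Eq. (24) to $3\Gamma_3/2$ is $W^2/4v^2\tau_2\tau_3$. This equals $W^2/4l^2$ for white noise and has no positive lower limit within the semiclassical theory.

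At finite $W/l$ and weak coupling, the [001] wire has

$$
\Gamma_{\rm hel}=\frac98G_3\Gamma_3+DG_1\frac{W^2F^2}{24},\qquad F=4m_e^2|\alpha|\sqrt{\alpha^2+\beta^2/4}. \tag{25}
$$

For white noise, the cubic part is about 7 times smaller than $3\Gamma_3/2$ at $W=l$, and about 44 times smaller at $W=l/3$. The second term must be added to it, and vanishes as $W^3$.

### B. Homogeneous polarization

A homogeneous polarization can be protected for every growth direction. Equation (3) can be written as

$$
\mathbf a=\frac{2m_e\beta}{q_3}\,\mathbf c-2m_e\,[\alpha\mathbf f+4\beta\boldsymbol\kappa(\mathbf e)]. \tag{26}
$$

We have $\mathbf e\cdot\boldsymbol\kappa(\mathbf e)=0$ and $\mathbf n\cdot\boldsymbol\kappa(\mathbf e)=\mathbf f\cdot\nabla\Phi(\mathbf e)=d\Phi(\mathbf e)/d\theta$. Choose the in-plane direction that maximizes $e_1e_2e_3$. Then $\boldsymbol\kappa(\mathbf e)\parallel\mathbf f$, and the choice $\alpha=-4\beta\,\mathbf f\cdot\boldsymbol\kappa(\mathbf e)$ cancels the bracket. Hence $\mathbf a\times\mathbf c=0$ and $\Gamma_{\rm hom}=O(W^2)$.

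## V. Rough Walls and Few Channels

### A. Partially specular walls

Let a fraction $p$ of the electrons be reflected specularly and the rest diffusely, with spin conserved. Take $\mathbf c=0$, a unit vector $\xi\in\mathcal N$, and the initial state $\mathbf s(0)=U\xi$. Appendix D proves that, for all widths, couplings and times,

$$
\|\mathbf s(t)-\mathbf s(0)\|^2\le\tfrac12\Gamma_*t, \tag{27}
$$

where

$$
\Gamma_*=\frac{W^2d^2}{6\tau_-}+\frac{v^2\tau_+W^2}{24}\Big(|\mathbf a\times(\mathbf b+2\mathbf d)|^2+|\mathbf a\times\mathbf d|^2\Big)+\frac{64}{45\pi}\,\frac{1-p}{1+p}\,vWd^2 .
$$

The wall term is small compared with $Dd^2$ whenever $(1-p)W\ll l$. The $W^2$ scaling of the bound survives as long as $1-p\lesssim W/l$.

### B. Finite number of channels

Consider $N$ resolved hard-wall subbands with $\sin\varphi_\nu=\nu\pi/k_FW$. Here we keep only the diagonal matrix elements of the SOC and neglect spin mixing between subbands. The field in channel $\nu$ is then $\pm v\cos\varphi_\nu(\mathbf a+\zeta_\nu\mathbf c)$, with $\zeta_\nu=1-4\sin^2\varphi_\nu$.

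White noise scatters equally into both directions of motion. A distribution odd in this direction therefore decays with the total rate $1/\tau^{(\nu)}$ of its channel. Since the density of states is proportional to $1/\cos\varphi_\nu$, second-order perturbation theory gives

$$
H_c=\overline{[Q+(\mathbf a+\zeta\mathbf c)\cdot\mathbf S]^2}=[Q+(\mathbf a+\bar\zeta\mathbf c)\cdot\mathbf S]^2+\big(\overline{\zeta^2}-\bar\zeta^2\big)(\mathbf c\cdot\mathbf S)^2 . \tag{28}
$$

The bar is the channel average with weights proportional to $\tau^{(\nu)}\cos\varphi_\nu$. This is the intersubband mechanism of Ref. [18]. The variance vanishes for $N=1$. For large $N$ and equal times it tends to 1, and $\bar\zeta\to0$, in agreement with the ballistic limit of Eq. (7). For the wires in the table, the last term of Eq. (28) vanishes at every $N$.

## VI. Conclusions

The cubic Dresselhaus field in a wire has one part that wall reflections reverse and one part that they preserve. Equation (7) describes both for any orientation and any $W/l$, and reduces to the leading rates of Ref. [7] in the diffusive limit.

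The preserved part vanishes for exactly three inequivalent orientations. In these wires the helix lifetime grows as $W^{-2}$, at any coupling strength and without balancing Rashba against Dresselhaus SOC. The best choice is a [001] wire in a (110) well.

These results hold for Eq. (4), that is, for degenerate electrons with uniform SOC and spin-conserving scattering. Spin-flip scattering and spatial fluctuations of $\alpha$ are not included and will set the next limit.

## Appendix A: Spin-orbit field for arbitrary orientation

Let $t$ be the symmetric trilinear map with $t(\mathbf k,\mathbf k,\mathbf k)=\boldsymbol\kappa(\mathbf k)$, and write $t_{eff}=t(\mathbf e,\mathbf f,\mathbf f)$ and so on. Put $\hat{\mathbf k}=\mathbf e\cos\varphi+\mathbf f\sin\varphi$. With $\langle k_n\rangle=\langle k_n^3\rangle=0$, the field is

$$
3k_F\langle k_n^2\rangle\,t(\mathbf n,\mathbf n,\hat{\mathbf k})+k_F^3\,\boldsymbol\kappa(\hat{\mathbf k}).
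$$

Since $\nabla^2\boldsymbol\kappa=0$, we have $t_{eee}+t_{eff}+t_{enn}=0$ and $t_{fee}+t_{fff}+t_{fnn}=0$. Expanding in harmonics then gives

$$
\boldsymbol\kappa(\hat{\mathbf k})=-\tfrac34t(\mathbf n,\mathbf n,\hat{\mathbf k})+\tfrac14(t_{eee}-3t_{eff})\cos3\varphi+\tfrac14(3t_{eef}-t_{fff})\sin3\varphi .
$$

The two brackets are the real and imaginary parts of $\boldsymbol\kappa(\mathbf w)$. The same trace relations give

$$
3t_{enn}={\rm Re}\,\boldsymbol\kappa(\mathbf w)-4\boldsymbol\kappa(\mathbf e),\qquad 3t_{fnn}=-{\rm Im}\,\boldsymbol\kappa(\mathbf w)-4\boldsymbol\kappa(\mathbf f).
$$

Adding the Rashba field yields Eq. (3).

For Eq. (22), use $w_iw_j^*=\delta_{ij}-n_in_j-i\varepsilon_{ijk}n_k$. It implies $|w_1|^2=1-u_1$ and $|w_2^2-w_3^2|^2=4u_1+(u_2-u_3)^2$. Therefore

$$
|\boldsymbol\kappa(\mathbf w)|^2=\sum_{\rm cyc}(1-u_1)\big[4u_1+(u_2-u_3)^2\big]=2+I_2+9I_3 .
$$

By Eq. (21) this also equals $2|\lambda|^2+9|\Phi(\mathbf w)|^2$. Since $|\Phi(\mathbf w)|^2=\prod_i(1-u_i)=I_2-I_3$, the formula for $|\lambda|^2$ follows.

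## Appendix B: Gap of the transverse modes

In sector $j$, $L_1$ acts as the bounded operator $M_\omega=M+2i\omega\sin\varphi$ with $\omega=\omega_j$. Adding the rank-three angular average, divided by $\tau_+$, makes its Hermitian part at least $1/\tau_+$. Its spectrum in ${\rm Re}\,z\le1/2\tau_+$ therefore consists of finitely many eigenvalues, all with ${\rm Re}\,z\ge0$.

If ${\rm Re}\,z=0$, an eigenfunction satisfies $\langle u,\mathcal Cu\rangle=0$ and is a constant $\xi$. Linear independence of $1$, $\sin\varphi$, $\cos\varphi$ and $\cos3\varphi$ then forces $z=0$, $\omega=0$ and $\xi\in\mathcal N$. The adjoint also annihilates $\mathcal N$, so $\mathcal N$ splits off orthogonally. Each sector thus has a gap on the complement of $\mathcal N$.

It remains to show uniformity for large $\omega$. Let ${\rm Re}\,z\le1/2\tau_+$ and $\|u\|=1$. We claim that $\|(M_\omega-z)u\|\ge1/4\tau_+$. This is immediate unless $|{\rm Re}\,z|\le1/\tau_+$ and $\|(M_\omega-z)u\|\le1/\tau_+$. In that case

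$$
\|(2\omega\sin\varphi-{\rm Im}\,z)\,u\|\le K,\qquad K=\|M\|+2/\tau_+ .
$$

Let $E$ be the set of angles with $|2\omega\sin\varphi-{\rm Im}\,z|\le\sqrt{K\omega}$. Outside $E$, the norm of $u$ is at most $\sqrt{K/\omega}$. The measure of $E$ tends to zero as $\omega\to\infty$, uniformly in $z$. So the overlap of $u$ with any fixed function tends to zero, and in particular its angular average does. Consequently

$$
\|(M_\omega-z)u\|\ge{\rm Re}\langle u,(M_\omega-z)u\rangle\ge\frac{1-o(1)}{\tau_+}-\frac1{2\tau_+},
$$

which proves the claim.

Finally, for fixed $u''$, both $u=M_\omega^{-1}u''$ and $\omega\sin\varphi\,u$ are bounded in norm. The same argument gives $\langle u',M_\omega^{-1}u''\rangle\to0$ for fixed $u'$, as used in Sec. III.

## Appendix C: Error of the effective Hamiltonian

Let $P$ project on constant vectors and put $P_\perp=1-P$. Appendix B with $Q=0$ and $\mathbf a=\mathbf c=0$ shows that $L_0$ has a three-dimensional kernel and a gap. Since $\|V\|=O(\epsilon/\tau_1)$, exactly three eigenvalues lie below the gap, and they are $O(\epsilon/\tau_1)$.

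Because $PVP=0$ and $V^\dagger=-V$, they are the zeros of $\det[z-\Sigma(z)]$, where

$$
\Sigma(z)=(VP)^\dagger\big[P_\perp(L_0+V-z)P_\perp\big]^{-1}VP .
$$

The inverse in this expression equals $L_0^{-1}+O(\epsilon\tau_1)$. The gauge rotation is by an angle of at most $W|\mathbf b|\le\epsilon$. The terms omitted in Eq. (9) are of size $vW^2|\mathbf b|F$ and $vW|\mathbf b|(|\mathbf c|+|\mathbf d|)$, so $VP=X+O(v\epsilon\eta)$.

Put $Y=(H_c+\eta^2)^{1/2}$. If $\eta=0$, use a small positive value and let it tend to zero at the end. The four terms in Eq. (9) are orthogonal, which gives $\|XY^{-1}\|=O(v)$. Also $\eta\|Y^{-1}\|\le1$. Hence, for some constant $K'$,

$$
\big\|Y^{-1}[\Sigma(z)-DH_c]\,Y^{-1}\big\|\le K'\epsilon D .
$$

It follows that $z-\Sigma(z)$ is invertible outside the three discs $|z-Dh_i|\le K'\epsilon D(h_i+\eta^2)$. The same is true while $\Sigma-DH_c$ is scaled continuously to zero. By the argument principle, each connected group of discs contains as many eigenvalues as centers. Within a group the radii are comparable, which proves Eq. (6).

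## Appendix D: Bound for rough walls

Put $\mathbf g=U\xi$ and $\mathbf r=\mathbf s-\mathbf g$. For $\mathbf c=0$ we have $L\mathbf g=\mathcal C\mathbf g+\mathbf h$, with $\mathbf h=iv\cos\varphi\,(Q+\mathbf a\cdot\mathbf S)\mathbf g$. The two terms have zero angular average and opposite parity under $\varphi\to\pi-\varphi$. Completing the square, the interior contribution to $d\|\mathbf r\|^2/dt$ obeys

$$
-2\langle\mathbf r,\mathcal C\mathbf r\rangle-2\,{\rm Re}\langle\mathbf r,L\mathbf g\rangle\le\tfrac12\big(\langle\mathbf g,\mathcal C\mathbf g\rangle+\tau_+\|\mathbf h\|^2\big).
$$

The function $\mathbf g$ differs from the isotropic function $e^{-iy(\mathbf b+\mathbf d)\cdot\mathbf S}\xi$ by at most $2|y\cos2\varphi|\,|\mathbf d|$. Thus $\langle\mathbf g,\mathcal C\mathbf g\rangle\le W^2d^2/6\tau_-$.

Since $(Q+\mathbf a\cdot\mathbf S)\xi=0$, we also have $|\mathbf h|\le v|y\cos\varphi|\,|\mathbf a\times\mathbf B|$. The angular average of $\cos^2\varphi\,|\mathbf a\times\mathbf B|^2$ is $\frac12(|\mathbf a\times(\mathbf b+2\mathbf d)|^2+|\mathbf a\times\mathbf d|^2)$. These estimates give the first two terms of $\Gamma_*$.

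At a wall, let braces denote the flux average, for which $\cos\varphi$ is uniform on $[-1,1]$. Let $\delta$ denote the deviation from this average. The boundary condition $\mathbf s_{\rm out}=p\,\mathbf s_{\rm in}+(1-p)\{\mathbf s_{\rm in}\}$ implies

$$
\{\mathbf r_{\rm out}\}=\{\mathbf r_{\rm in}\},\qquad \delta\mathbf r_{\rm out}=p\,\delta\mathbf r_{\rm in}-(1-p)\,\delta\mathbf g .
$$

Maximizing over $\delta\mathbf r_{\rm in}$, each wall contributes

$$
\frac v{\pi W}\big\{|\mathbf r_{\rm out}|^2-|\mathbf r_{\rm in}|^2\big\}\le\frac v{\pi W}\,\frac{1-p}{1+p}\,\{|\delta\mathbf g|^2\}.
$$

The flux variance of $2\cos2\varphi$ is $64/45$, so $\{|\delta\mathbf g|^2\}\le\frac{16}{45}W^2d^2$. Adding both walls to the interior contribution gives $d\|\mathbf r\|^2/dt\le\Gamma_*/2$. Integration from $\mathbf r(0)=0$ yields Eq. (27).
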